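\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\defeq}{\coloneqq}

\title{The growth rate of redistricting plans on the grid}
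\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donnay and Kahle showed that the number of partitions of the $n\times n$ board into $n$ connected districts of equal size lies between roughly $1.41^{n^2}$ and $3.21^{n^2}$, and asked whether it has an exponential growth rate. We prove that this number is $\lambda^{n^2+O(n^{3/2})}$, where $\lambda$ is the growth constant of self-avoiding walks crossing a square, numerically about $1.74455$. More generally, for any $k$ prescribed district sizes, none larger than half of the board, the number of partitions is $\lambda^{n^2+O(n\sqrt{k})}$.

With the same precision, we count the partitions whose total boundary length is at most a given bound. This determines the exponential rarity of compact plans, and answers a further question of Donnay and Kahle on the spanning tree score.
\end{abstract}

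\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{$n\times n$ board} is the set of the $n^2$ unit cells of $[0,n]^2$, where two cells are adjacent if they share a side. A \emph{$k$-plan} is an unordered partition of the board into $k$ nonempty connected sets, called \emph{districts}. Plans on the board are the standard test case in the mathematics of electoral redistricting; see, for example,~\cite{NDS,FP}. The compactness of a plan $P$ is commonly measured by its \emph{cut score} $\cut(P)$, the number of pairs of adjacent cells that lie in different districts~\cite{DT}.

The most basic question about plans is how many there are. Let $p_n$ be the number of $n$-plans in which every district has $n$ cells. Equivalently, $p_n$ counts the tilings of the board by $n$-ominoes, or the layouts of a jigsaw Sudoku of order $n$. This is sequence A172477 in the OEIS. Let $\beta\defeq e^{4G/\pi}=3.2099\ldots$, where $G$ is Catalan's constant. Donnay and Kahle~\cite{DK} proved the following.

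\begin{theorem}[Donnay--Kahle]\label{thm:DK}
We have $(\sqrt2-o(1))^{n^2}\le p_n\le(\beta+o(1))^{n^2}$. For every fixed $\rho<0.08$, only $o(p_n)$ of these plans have cut score at most $\rho n^2$.
\end{theorem}

They closed their paper with a list of open problems. The first four ask whether the upper bound can be improved, whether the lower bound extends to districts of unequal sizes, whether $\lim p_n^{1/n^2}$ exists, and whether the compactness statement extends to the spanning tree score.

Much more is known for two districts, since their common boundary is a single curve. Let $Z_L$ be the number of self-avoiding walks from $(0,0)$ to $(L,L)$ inside $[0,L]^2$, a quantity first considered by Knuth~\cite{Knuth}. Abbott and Hanson~\cite{AH}, and independently Whittington and Guttmann~\cite{WG}, showed that
$$
\lambda\defeq\lim_{L\to\infty}Z_L^{1/L^2}
$$
exists. Bousquet-M\'elou, Guttmann and Jensen~\cite{BGJ} proved that $1.628<\lambda<1.782$, and series analysis gives the non-rigorous estimate $\lambda\approx1.7445498$~\cite{GJ-domain}. Guttmann and Jensen~\cite{GJ-gerry} related this constant to bisections of the board.

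\begin{theorem}[Guttmann--Jensen]\label{thm:GJ}
For even $n$, the number of $2$-plans with districts of equal size is $\lambda^{n^2+o(n^2)}$.
\end{theorem}

We show that the same constant governs plans with any number $k=o(n^2)$ of districts, and we answer the four questions above.

\subsection{Main results}\label{subsec:results}

Write $\calP(n,k)$ for the set of all $k$-plans of the $n\times n$ board. A vector $\bs=(s_1,\dots,s_k)$ of positive integers with sum $n^2$ is \emph{admissible} if $k\ge2$ and $s_i\le\lceil n^2/2\rceil$ for all $i$. Let $\calP(n;\bs)\subseteq\calP(n,k)$ be the set of plans whose district sizes are $s_1,\dots,s_k$ in some order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that, for every $n$ and every admissible $\bs=(s_1,\dots,s_k)$,
$$
\lambda^{n^2}e^{-Cn\sqrt k}\le|\calP(n;\bs)|\le|\calP(n,k)|\le\lambda^{n^2}e^{Cn\sqrt k}.
$$
\end{theorem}

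Thus, for $k=o(n^2)$, the growth rate is the same whether the sizes are prescribed exactly, prescribed up to a tolerance, or left free. The case $\bs=(n,\dots,n)$ closes the gap in Theorem~\ref{thm:DK}.

\begin{corollary}\label{cor:pn}
We have $p_n=\lambda^{n^2+O(n^{3/2})}$. In particular, $\lim_{n\to\infty}p_n^{1/n^2}$ exists and equals $\lambda$.
\end{corollary}

\begin{remark}
Some restriction on the largest district is necessary. If one district contains all but $o(n^2)$ cells, then the cut score is $o(n^2)$, and there are only $e^{o(n^2)}$ such plans.
\end{remark}

Our second theorem counts compact plans. Let $\mu$ be the connective constant of $\mathbb Z^2$. For $x>0$, put $Z_L(x)\defeq\sum_\gamma x^{|\gamma|}$, where $\gamma$ ranges over the walks counted by $Z_L$ and $|\gamma|$ is the number of edges of $\gamma$. For $\rho\ge0$, define
\begin{equation}\label{eq:f-sigma}
f(x)\defeq\lim_{L\to\infty}\frac{\log Z_L(x)}{L^2},
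\qquad
\sigma(\rho)\defeq\inf_{1/\mu\le x\le1}\bigl(f(x)-\rho\log x\bigr).
\end{equation}
The limit is known to exist; see Section~\ref{subsec:saw}.

\begin{theorem}\label{thm:compact}
There is an absolute constant $C>0$ with the following property. Let $\bs=(s_1,\dots,s_k)$ be admissible, and let $\calQ$ be either $\calP(n;\bs)$ or $\calP(n,k)$. Then for every $T\ge Cn\sqrt k$,
$$
\Bigl|\,\log\bigl|\{P\in\calQ:\cut(P)\le T\}\bigr|-n^2\sigma(T/n^2)\Bigr|\le Cn\sqrt k.
$$
\end{theorem}

A district of size $s$ has perimeter at least $4\sqrt s$, so a plan with $k$ equal districts has cut score at least $2n\sqrt k-2n$. For equal districts, the range of $T$ is therefore optimal up to the value of $C$.

To state two consequences, set
$$
\rho_*\defeq\sup_{1/\mu\le x<1}\frac{f(1)-f(x)}{\log(1/x)}.
$$
We will see that $0.49<\rho_*\le1$. The first consequence replaces the constant $0.08$ of Theorem~\ref{thm:DK} by $\rho_*$, which is the exact threshold for exponential rarity.

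\begin{corollary}\label{cor:cut}
Let $n\to\infty$, and let $\bs=\bs(n)$ be admissible with $k=o(n^2)$ entries.
\begin{enumerate}[(1)]
\item If $n\sqrt k=o(T)$ and $T=o(n^2)$, then $\calP(n;\bs)$ contains $\mu^{(1+o(1))T}$ plans of cut score at most $T$.
\item For fixed $\rho>0$, the proportion of plans in $\calP(n;\bs)$ of cut score at most $\rho n^2$ is $e^{-\Omega(n^2)}$ if $\rho<\rho_*$, and $e^{-o(n^2)}$ if $\rho\ge\rho_*$.
\end{enumerate}
\end{corollary}

For a plan $P$, let $\tau(P)$ be the product of the numbers of spanning trees of its districts. Up to taking logarithms, this is the spanning tree score of~\cite{DT}, and larger values indicate more compact plans.

\begin{corollary}\label{cor:tree}
Let $n\to\infty$, and let $\bs=\bs(n)$ be admissible with $k=o(n^2)$ entries. Then the maximum of $\tau$ on $\calP(n;\bs)$ is $(\beta+o(1))^{n^2}$, while $\tau(P)\le2.63^{n^2}$ for all but an $e^{-\Omega(n^2)}$ proportion of the plans $P\in\calP(n;\bs)$.
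\end{corollary}

\subsection{High-level overview}\label{subsec:overview}

Both bounds compare plans with \emph{path systems}, which are families of disjoint lattice paths in a box with all their ends on its border. An $a\times b$ box contains $\lambda^{ab}e^{O(a+b)}$ path systems. Hence we may cut the board into boxes at a cost that is exponential in their total perimeter.

For the upper bound, Euler's formula shows that the boundary of a $k$-plan has only $O(k)$ branch points and components. We first fix the positions of these defects and then count the plans consistent with them. Cut the board into strips of height about $n/\sqrt k$, and cut each strip at each of its defects. The resulting boxes have total perimeter $O(n\sqrt k)$, and in each of them the boundary is a path system.

For the lower bound, the difficulty is to keep all $k$ districts connected and of exactly the right sizes. We obtain one plan with these properties by cutting a Hamilton path of the board into intervals. The path is designed so that its first and second halves run side by side in the same direction. Since no district is longer than half of the path, almost all of the board then splits into rectangles that are shared equally by two different districts. In each rectangle we independently replace the dividing segment by any self-avoiding curve that also bisects the area.

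Theorem~\ref{thm:compact} additionally requires many path systems with a bounded number of edges. This does not follow directly from a weighted count, because we do not know that $f$ is differentiable. We produce these systems by exchanging the left parts of a sparse system and a dense system.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and estimates the number of path systems. Section~\ref{sec:lower} contains the construction. Section~\ref{sec:upper} proves the upper bound and Theorem~\ref{thm:main}. Theorem~\ref{thm:compact} and its corollaries are proved in Section~\ref{sec:compact}, and Section~\ref{sec:concluding} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{subsec:notation}

Logarithms are natural, and implied constants are absolute unless stated otherwise. We often use that $k\le n\sqrt k$ for $k\le n^2$.

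The words \emph{vertex}, \emph{edge} and \emph{path} refer to the lattice $\mathbb Z^2$, except in the phrase \emph{Hamilton path}, which refers to cells. Paths are self-avoiding and are identified with their edge sets. The \emph{boundary} $\Gamma(P)$ of a plan $P$ is the set of edges that separate two cells in different districts. It determines $P$, and $|\Gamma(P)|=\cut(P)$.

An \emph{$a\times b$ box} is a set $R=I\times J\subseteq\mathbb Z^2$, where $I$ and $J$ consist of $a\ge1$ and $b\ge1$ consecutive integers. Its \emph{border} is the set of its vertices that have a neighbor outside $R$. We write $R^{+j}$ for the concentric $(a+2j)\times(b+2j)$ box. The \emph{restriction} of an edge set to $R$ consists of its edges with both ends in $R$.

\subsection{Self-avoiding walk basics}\label{subsec:saw}

We use the following results of Whittington and Guttmann~\cite{WG} and Madras~\cite{Madras}; see also~\cite[Theorems 1 and 3]{BGJ}.

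\begin{theorem}[Whittington--Guttmann, Madras]\label{thm:madras}
The limit $f(x)$ in \eqref{eq:f-sigma} exists for every $x>0$. We have $f(x)=0$ for $x\le1/\mu$, and $0<f(x)\le\log(\mu x)$ for $x>1/\mu$.
\end{theorem}

Clearly $f$ is nondecreasing and $f(1)=\log\lambda$. The only numerical inputs we need are $\lambda>1.628$~\cite{BGJ} and $\mu<2.68$~\cite{PT}.

\begin{proposition}\label{prop:sigma}
The following statements hold.
\begin{enumerate}[(1)]
\item The function $\sigma$ is $(\log\mu)$-Lipschitz, and $0\le\sigma\le\log\lambda$.
\item We have $\sigma(\rho)=\log\lambda$ if and only if $\rho\ge\rho_*$. Moreover, $0.49<\rho_*\le1$.
\item As $\rho\to0$, we have $\sigma(\rho)=(1+o(1))\rho\log\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
The function $\sigma$ is an infimum of nonnegative affine functions with slopes in $[0,\log\mu]$, and $x=1$ gives the constant $\log\lambda$. This proves (1). The equivalence in (2) restates the definition of $\rho_*$. Taking $x=1/\mu$ gives $\rho_*\ge\log\lambda/\log\mu>0.49$. For $x\le1$ we have $Z_L(x)\ge x^{(L+1)^2}Z_L$, so $\rho_*\le1$.

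For (3), the choice $x=1/\mu$ gives $\sigma(\rho)\le\rho\log\mu$. Fix $0<\delta<\log\mu$. If $x\le e^\delta/\mu$, then $f(x)-\rho\log x\ge\rho(\log\mu-\delta)$. If $e^\delta/\mu\le x\le1$, then $f(x)-\rho\log x\ge f(e^\delta/\mu)$, and this positive constant exceeds $\rho\log\mu$ for small $\rho$.
\end{proof}

\subsection{Path system estimates}\label{subsec:systems}

\begin{definition}
A \emph{path system} in a box $R$ is a possibly empty set $F$ of edges inside $R$ that forms vertex-disjoint paths, and whose vertices of degree one all lie on the border of $R$. We put $W_{a,b}(x)\defeq\sum_Fx^{|F|}$, where $F$ ranges over the path systems in an $a\times b$ box.
\end{definition}

Consider a union of vertex-disjoint paths such that every end lying in $R$ is on the border of $R$. Its restriction to $R$ is a path system, because the other vertices of $R$ keep their degrees.

The next lemma joins a path system into a single path. It is a version of the tunnel argument of Edwards~\cite{Edwards}, as presented in~\cite[Section 4]{BGJ}.

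\begin{lemma}\label{lem:closing}
Let $F$ be a path system in an $a\times b$ box $R$, and let $y,z$ be distinct vertices on the border of $R^{+3}$. Then $R^{+3}$ contains a path $\gamma$ from $y$ to $z$ whose restriction to $R$ is $F$. Moreover, $|\gamma|\le|F|+48(a+b)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
For $j\in\{1,2,3\}$, let $O_j$ be the cycle running along the border of $R^{+j}$. If $F$ is empty, take an arc of $O_3$. Otherwise, extend each end of each path of $F$ by an edge leaving $R$. A vertex of $O_1$ has at most one neighbor in $R$, so the new ends are distinct, and none is a corner of $O_1$. Call them $e_1,\dots,e_{2m}$ in clockwise order.

Add the clockwise arc of $O_1$ from $e_{2i-1}$ to $e_{2i}$ for each $i$. The result is a union of $r\ge1$ disjoint cycles, each containing at least one added arc. Remove exactly one added arc from each cycle. We obtain $r$ disjoint paths that contain $F$. The two ends of each path are consecutive among the $e_i$. Hence the paths can be numbered so that their ends $u_1,v_1,\dots,u_r,v_r$ appear in clockwise order, where the $j$th path joins $u_j$ to $v_j$.

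Extend these ends by one outward edge, to vertices $u_1',v_1',\dots,u_r',v_r'$ of $O_2$. These are distinct, are not corners, and appear in the same order. For each $j<r$, add the clockwise arc of $O_2$ from $v_j'$ to $u_{j+1}'$. This gives a single path from $u_1'$ to $v_r'$, and we extend both of its ends outward to $O_3$. Since $O_3$ is $2$-connected, it contains two disjoint, possibly trivial, paths from these two ends to $\{y,z\}$. Adding them gives $\gamma$.

Every edge of $\gamma\setminus F$ has an end in $R^{+3}\setminus R$. This set has $6(a+b)+36\le24(a+b)$ vertices, which gives the bound on $|\gamma|$.
\end{proof}

We refer to this operation as \emph{closing} $F$. Since $\gamma$ determines $F$, closing is injective. For $x=1$ and $a=b$, the following estimate is essentially contained in~\cite[Section 4]{BGJ}; see also~\cite{Whittington}. We need it uniformly in the shape of the box and in the weight.

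\begin{lemma}\label{lem:W}
For all $a,b\ge1$ and $x\in[1/\mu,1]$, we have $\log W_{a,b}(x)=abf(x)+O(a+b)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Let $L+1$ be a multiple of $ab$, and tile $\{0,\dots,L\}^2$ by $a\times b$ boxes. A walk counted by $Z_L$ is determined by its restrictions to the boxes, which are path systems, and by its edges between boxes. There are at most $a+b$ such edges per box. As $x\le1$,
$$
Z_L(x)\le\bigl(2^{a+b}W_{a,b}(x)\bigr)^{(L+1)^2/(ab)}.
$$
Letting $L\to\infty$ gives $\log W_{a,b}(x)\ge abf(x)-(a+b)\log2$.

Next, let $M$ be a multiple of $(a+6)(b+6)$, and tile an $M\times M$ box by $(a+6)\times(b+6)$ boxes. In each tile, choose a path system in the central $a\times b$ box and close it to a path between the two bottom corners of the tile. Join the paths of horizontally adjacent tiles by one edge. This gives a path system in the $M\times M$ box, which we close to a path between opposite corners of an $(M+6)\times(M+6)$ box. The construction is injective, so
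$$
Z_{M+5}(x)\ge x^{96M}\bigl(x^{49(a+b)}W_{a,b}(x)\bigr)^{M^2/((a+6)(b+6))}.
$$
Letting $M\to\infty$ gives $\log W_{a,b}(x)\le(a+6)(b+6)f(x)+49(a+b)\log\mu$. The lemma follows because $0\le f(x)\le\log\lambda$.
\end{proof}

\section{Lower bound constructions}\label{sec:lower}

The following proposition turns any lower bound for path systems into a lower bound for plans.

\begin{proposition}\label{prop:lower}
For every $C_0>0$ there is $C_1>0$ with the following property. Let $\rho\ge0$ and $0\le\theta\le\log\lambda$. Suppose that, for all $a,b\ge1$, an $a\times b$ box contains at least $e^{\theta ab-C_0(a+b)}$ path systems with at most $\rho ab+C_0(a+b)$ edges. Then for every admissible $\bs=(s_1,\dots,s_k)$,
$$
\bigl|\{P\in\calP(n;\bs):\cut(P)\le\rho n^2+C_1n\sqrt k\}\bigr|\ge e^{\theta n^2-C_1n\sqrt k}.
$$
\end{proposition}

In this section, implied constants may depend on $C_0$, but on nothing else.

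A \emph{window} is a rectangle $K$ of cells of width $w\ge1$ and even height $2h\ge2$. Choose coordinates in which it occupies $[0,w]\times[-h,h]$. A \emph{wall} in $K$ is a path from $(0,0)$ to $(w,0)$ whose other vertices lie in the open rectangle. A wall divides $K$ into an \emph{upper part} and a \emph{lower part}. Each part is enclosed by a lattice cycle, formed by the wall and the upper or lower half of the perimeter of $K$. Hence each part is a connected set of cells. Moreover, a cell with a side on the perimeter of $K$ lies in the same part for every wall.

A wall is \emph{fair} if both parts have $wh$ cells. The straight wall is fair, and we call its two parts the \emph{halves} of $K$. To find many fair walls, we combine two curves with complementary areas, as Guttmann and Jensen~\cite{GJ-gerry} did to prove Theorem~\ref{thm:GJ}.

\begin{lemma}\label{lem:walls}
Under the hypothesis of Proposition~\ref{prop:lower}, a window $K$ of width $w$ and height $2h$ has at least $e^{\theta|K|-O(w+h)}$ fair walls with at most $\rho|K|+O(w+h)$ edges.
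\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:walls}]
If $w\le14$ or $h\le3$, then $|K|=O(w+h)$ and the straight wall suffices. Otherwise, put $u\defeq\lfloor(w-1)/2\rfloor$, $a\defeq u-6$ and $b\defeq2h-7$. Then $a,b\ge1$ and
$$
|K|-O(w+h)\le2ab\le|K|.
$$
The box $\{1,\dots,u\}\times\{1-h,\dots,h-1\}$ is $R^{+3}$ for an $a\times b$ box $R$. By the hypothesis and Lemma~\ref{lem:closing}, it contains at least $e^{\theta ab-O(w+h)}$ paths from $(1,0)$ to $(u,0)$ with at most $\rho ab+O(w+h)$ edges.

For a directed path $\gamma$, let $A(\gamma)$ be the sum of the heights of its rightward steps minus the sum of the heights of its leftward steps. By Green's formula, the lower part of a wall $\gamma$ has $wh+A(\gamma)$ cells. On the paths found above, $A$ is an integer of absolute value less than $wh^2$. So there is a family $\calG$ of $e^{\theta ab-O(w+h)}$ of them on which $A$ is constant.

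Given $\gamma,\gamma'\in\calG$, form a wall as follows. Step from $(0,0)$ to $(1,0)$, follow $\gamma$, and step to $(u+1,0)$. Then follow the image of $\gamma'$ under $(i,j)\mapsto(i+u,-j)$, and go straight from $(2u,0)$ to $(w,0)$. The value of $A$ on this wall is $A(\gamma)-A(\gamma')=0$, so the wall is fair. The $|\calG|^2$ walls obtained in this way are distinct and have the required length.
\end{proof}

We next find one plan with the prescribed sizes that consists almost entirely of windows.

\begin{lemma}\label{lem:scaffold}
For every admissible $\bs=(s_1,\dots,s_k)$, there are a plan $P_0\in\calP(n;\bs)$ and pairwise disjoint windows $K_1,\dots,K_m$, with $m\ge0$, that have the following properties.
\begin{enumerate}[(1)]
\item The windows have total perimeter $O(n\sqrt k)$ and cover all but $O(n\sqrt k)$ cells.
\item The upper half of $K_i$ lies in a district $D_i^+$, and the lower half lies in a district $D_i^-\ne D_i^+$.
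\item Choose any fair wall in each $K_i$, and assign its upper and lower parts to $D_i^+$ and $D_i^-$, respectively. Then the result is again a plan in $\calP(n;\bs)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scaffold}]
Cutting any Hamilton path of the board into intervals of $s_1,\dots,s_k$ cells gives a plan in $\calP(n;\bs)$. If $k>n^2/400$, then $n^2=O(n\sqrt k)$, and we take such a plan and no windows. So assume that $k\le n^2/400$. Let $w$ be the even number in $\{n-4,n-3\}$, and set
$$
q\defeq\lceil\sqrt k\rceil,\qquad h\defeq\Bigl\lfloor\frac{n-1}{2q}\Bigr\rfloor-1,\qquad E\defeq n^2-2qhw.
$$
Then $q\le n/10$, $1\le h\le n/\sqrt k$ and $2qh\ge n-4q$. In particular,
\begin{equation}\label{eq:E}
0\le E\le 4qn+4n=O(n\sqrt k).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[black!10] (0.5,-0.5) rectangle (6.5,-3.5);
\fill[black!25] (0.5,-3.5) rectangle (6.5,-6.5);
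\begin{scope}[shift={(-0.5,0.5)}]
\draw[black!35,thin] (0,-8) grid (8,0);
\end{scope}
\draw[very thick,->] (0,0.9)--(0,0)--(6,0)--(6,-3)--(5,-3)--(5,-1)--(4,-1)--(4,-3)--(3,-3)--(3,-1)--(2,-1)--(2,-3)--(1,-3)--(1,-1)--(0,-1)--(0,-8);
\draw[very thick,densely dashed,->] (7,0.9)--(7,-6)--(6,-6)--(6,-4)--(5,-4)--(5,-6)--(4,-6)--(4,-4)--(3,-4)--(3,-6)--(2,-6)--(2,-4)--(1,-4)--(1,-7)--(7,-7)--(7,-8);
\end{tikzpicture}
\caption{A shelf with $w=6$ and $h=3$. The first route is solid and the second is dashed. The shaded columns are the slots.}
\label{fig:shelf}
\end{figure}

We first build the Hamilton path. A \emph{shelf} is a rectangle of cells $(i,j)$ with columns $0\le i\le w+1$, numbered from the left, and rows $0\le j\le2h+1$, numbered from the top. It is partitioned by the following two routes, shown in Figure~\ref{fig:shelf}.
\begin{itemize}
\item The \emph{first route} runs along row $0$ from $(0,0)$ to $(w,0)$. It then covers rows $1,\dots,h$ of columns $w,w-1,\dots,1$, going alternately down and up. As $w$ is even, it arrives at $(1,1)$. It steps to $(0,1)$ and descends to $(0,2h+1)$.
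\item The \emph{second route} descends from $(w+1,0)$ to $(w+1,2h)$. It then covers rows $h+1,\dots,2h$ of columns $w,w-1,\dots,1$, going alternately up and down, and arrives at $(1,2h)$. It steps to $(1,2h+1)$ and runs to $(w+1,2h+1)$.
\end{itemize}
Stack $q$ shelves, and add one row below them and one column on the right. The resulting rectangle has $w+3\le n$ columns and $q(2h+2)+1\le n$ rows. Follow the first routes of all shelves from top to bottom. Run along the extra row, climb the extra column, and step left. Then follow the second routes of all shelves from top to bottom. This is a Hamilton path of the rectangle that starts in a corner.

Such a path can be extended to a rectangle with one more row or column: add the new line of cells along a side containing the starting corner, and traverse that line first. The new path again starts in a corner. Repeating this step gives a Hamilton path $H$ of the $n\times n$ board. Let $P_0$ be the plan obtained by cutting $H$ into intervals of $s_1,\dots,s_k$ cells. We call the $k-1$ cutting positions \emph{breaks}.

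A \emph{slot} consists of rows $1,\dots,2h$ of one of the columns $1,\dots,w$ of a shelf. Exactly $E$ cells lie in no slot. Number the slots $1,\dots,qw$, taking the shelves from top to bottom and each shelf from right to left. Let $U_t$ and $L_t$ be the upper and lower halves of slot $t$. These sets are intervals of $H$ with $h$ cells each, and $H$ visits them in the order
\begin{equation}\label{eq:order}
U_1,\dots,U_{qw},\ L_1,\dots,L_{qw}.
\end{equation}
If slots $t$ and $t+1$ lie in the same shelf, then $U_{t+1}$ immediately follows $U_t$ on $H$, and $L_{t+1}$ immediately follows $L_t$. Call slot $t$ \emph{good} if $U_t$ lies in one district and $L_t$ lies in another, and \emph{bad} otherwise.

\begin{claim}\label{clm:bad}
The bad slots contain at most $2hk+E+1$ cells.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:bad}]
Fewer than $k$ slots have a break inside one of their halves. Every other bad slot lies in a single district. By \eqref{eq:order}, that district contains $L_1$, so it is the same district $D$ for all such slots. If there are any, let $t$ and $t'$ be the first and the last of them. Then $D$ contains $U_t,\dots,U_{qw}$ and $L_1,\dots,L_{t'}$. Since $\bs$ is admissible,
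$$
(qw+t'-t+1)h\le|D|\le\frac{n^2+1}{2}=qwh+\frac{E+1}{2}.
$$
Hence these slots contain at most $2h(t'-t+1)\le E+1$ cells.
\end{proof}

Let the windows be the maximal runs of consecutive good slots that lie in one shelf and have the same upper district and the same lower district. Then (2) holds by definition. By \eqref{eq:E} and Claim~\ref{clm:bad}, the windows cover all but $O(n\sqrt k)$ cells. Their widths sum to at most $qw$. The first slot of each window either begins a shelf, follows a bad slot, or is separated from the preceding slot by a break in one of the two routes. So the heights of the windows sum to at most
$$
2hq+(2hk+E+1)+2hk=O(n\sqrt k).
$$
This proves (1).

For (3), fair walls preserve the sizes of all districts, so only connectivity needs to be checked. Each half of a window is an interval of $H$. Its first and last cells lie in the rightmost and leftmost columns of the window, so they have sides on the perimeter of the window. Therefore the part that replaces this half is a connected set containing the same first and last cells. Each district of $P_0$ is a concatenation, along $H$, of halves of windows and of cells outside all windows. It thus stays connected after all the replacements.
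\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $P_0$ and $K_1,\dots,K_m$ from Lemma~\ref{lem:scaffold}. In each window, choose one of the walls given by Lemma~\ref{lem:walls}. This yields a plan $P\in\calP(n;\bs)$. As $D_i^+\ne D_i^-$, the wall in $K_i$ is the set of edges of $\Gamma(P)$ that separate two cells of $K_i$. Hence different choices give different plans, and their number is at least
$$
\exp\Bigl(\theta\sum_i|K_i|-O(n\sqrt k)\Bigr)=\exp\bigl(\theta n^2-O(n\sqrt k)\bigr).
$$
Every edge of $\Gamma(P)$ lies on a wall, lies on the perimeter of a window, or is a side of a cell outside all windows. It follows that $\cut(P)\le\rho n^2+O(n\sqrt k)$.
\end{proof}

\section{The number of plans}\label{sec:upper}

We prove the upper bound in a weighted form, which will also be used for Theorem~\ref{thm:compact}.

\begin{proposition}\label{prop:upper}
For all $1\le k\le n^2$ and $x\in[1/\mu,1]$,
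$$
\sum_{P\in\calP(n,k)}x^{\cut(P)}\le\exp\bigl(n^2f(x)+O(n\sqrt k)\bigr).
$$
\end{proposition}

Our first theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper} with $x=1$. A path system in an $a\times b$ box is a forest, so it has fewer than $ab$ edges. By Lemma~\ref{lem:W}, the hypothesis of Proposition~\ref{prop:lower} holds with $\theta=\log\lambda$, $\rho=1$ and an absolute constant $C_0$. This gives the lower bound.
\end{proof}

Guttmann, Jensen and Owczarek~\cite{GJO} showed that a single walk in a square keeps the growth rate $\lambda$ when its two ends are free to lie anywhere. The next lemma reduces Proposition~\ref{prop:upper} to a similar problem with $O(k)$ free ends.

\begin{lemma}\label{lem:euler}
For every $k$-plan $P$, there is a set $S\subseteq\Gamma(P)$ of at most $7k$ edges such that $\Gamma(P)\setminus S$ is a union of vertex-disjoint paths, and every end of these paths is an end of an edge in $S$.
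\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
Let $\Gamma^+$ be the plane graph formed by $\Gamma(P)$ and the perimeter of the board. Going around the four cells at an interior lattice point, the district cannot change exactly once. Hence $\Gamma^+$ has minimum degree at least two. Since districts are connected, they correspond bijectively to the bounded faces of $\Gamma^+$. If $\Gamma^+$ has $c$ components, then Euler's formula gives
$$
\sum_{v\in V(\Gamma^+)}\bigl(\deg v-2\bigr)=2(k-c).
$$
In particular, $c\le k$. Call $v$ a \emph{branch vertex} if its degree in $\Gamma^+$ is at least three. A branch vertex satisfies $\deg v\le3(\deg v-2)$, so at most $6k$ edges meet branch vertices.

Put into $S$ all edges of $\Gamma(P)$ that meet a branch vertex. The remaining edges of $\Gamma(P)$ form a graph of maximum degree at most two, and each of its cycles is a component of $\Gamma^+$. Add one edge of each such cycle to $S$. Then $|S|\le7k$, and $\Gamma(P)\setminus S$ is a union of disjoint paths.

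Every vertex of $\Gamma(P)$ on the perimeter of the board is a branch vertex. An end of one of the remaining paths is not a branch vertex, so it has degree two in $\Gamma(P)$. One of its two edges therefore lies in $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For each $k$-plan $P$, fix a set $S(P)$ as in Lemma~\ref{lem:euler}. For $1\le t\le N$ and $y\defeq\sqrt{t/N}$, we have
$$
\sum_{j\le t}\binom Nj\le y^{-t}(1+y)^N\le e^{t/y+Ny}=e^{2\sqrt{Nt}},
$$
and the final bound is trivial when $t>N$. Taking $N=2n^2$ and $t=7k$ shows that $S(P)$ takes at most $e^{O(n\sqrt k)}$ values. It thus suffices to bound the contribution of the plans with $S(P)=S$ for a fixed set $S$.

Divide $\{0,\dots,n\}^2$ into strips of $h\defeq\lceil n/\sqrt k\rceil$ consecutive rows, where the last strip may be thinner. There are at most $\sqrt k+1$ strips. For each of the at most $14k$ ends $v$ of edges in $S$, cut the strip containing $v$ vertically, immediately to the right of $v$. This partitions $\{0,\dots,n\}^2$ into boxes $R_i$ of dimensions $a_i\times b_i$ that depend only on $S$. Each such $v$ lies on the border of its box. Moreover, $\sum_ia_ib_i=(n+1)^2$ and
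\begin{equation}\label{eq:perimeter}
\sum_i(a_i+b_i)\le(\sqrt k+1)(n+1)+(n+1)+14kh=O(n\sqrt k).
\end{equation}

If $S(P)=S$, then the restriction of $\Gamma(P)\setminus S$ to each $R_i$ is a path system. The plan $P$ is determined by $S$, these path systems, and the edges of $\Gamma(P)$ between different boxes. At most $\sum_i(a_i+b_i)$ lattice edges join different boxes. Using $x\le1$, Lemma~\ref{lem:W} and \eqref{eq:perimeter}, we obtain
\[
\sum_{P:\,S(P)=S}x^{\cut(P)}\le\prod_i2^{a_i+b_i}W_{a_i,b_i}(x)\le\exp\bigl(n^2f(x)+O(n\sqrt k)\bigr).\qedhere
\]
\end{proof}

\section{Compact plans}\label{sec:compact}

\subsection{Proof of Theorem~\ref{thm:compact}}

In view of Proposition~\ref{prop:lower}, the missing ingredient is a count of sparse path systems.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $C_0$ such that, for all $a,b\ge1$ and $\rho\ge0$, an $a\times b$ box contains at least $e^{\sigma(\rho)ab-C_0(a+b)}$ path systems with at most $\rho ab+C_0(a+b)$ edges.
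\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
If $a\le13$ or $b\le6$, then $ab=O(a+b)$ and the empty system suffices. Otherwise, put $a'\defeq a-12$, $b'\defeq b-6$ and $\ell\defeq\rho a'b'$, and let $R$ be an $a'\times b'$ box. Note that $ab-a'b'=O(a+b)$. Call a path system in $R$ \emph{short} if it has at most $\ell$ edges, and \emph{long} otherwise. Write $W_{a',b'}(x)=W^-(x)+W^+(x)$, where the two terms are the contributions of the short and the long systems.

Suppose first that $W^-(1)\ge W^+(1)$. By Lemma~\ref{lem:W}, there are at least $\lambda^{ab}e^{-O(a+b)}$ short systems. Close each of them to a path between the bottom corners of the $(a-6)\times b$ box $R^{+3}$. These paths are path systems in an $a\times b$ box containing $R^{+3}$, and they have at most $\ell+O(a+b)$ edges. Since $\sigma(\rho)\le\log\lambda$, the lemma holds in this case.

Now suppose that $W^+(1)>W^-(1)$. Let $x$ be the least number in $[1/\mu,1]$ with $W^+(x)\ge W^-(x)$. If $x>1/\mu$, then $W^-(x)=W^+(x)$ by continuity. If $x=1/\mu$, then the empty system gives $W^-(x)\ge1=e^{a'b'f(x)}$. In both cases, Lemma~\ref{lem:W} yields
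\begin{equation}\label{eq:both}
W^-(x)W^+(x)\ge\exp\bigl(2a'b'f(x)-O(a+b)\bigr).
\end{equation}

For $1\le c<a'$, let $R_c$ consist of the first $c$ columns of $R$, and let $R_c'\defeq R\setminus R_c$. The restrictions $F_c$ and $F_c'$ of a path system $F$ to these two boxes are again path systems.

\begin{claim}\label{clm:exchange}
If $F$ is short and $G$ is long, then $\bigl||G_c|+|F_c'|-\ell\bigr|\le2b$ for some $c$ with $1\le c<a'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:exchange}]
Put $\varphi(c)\defeq|G_c|+|F_c'|$. Then $\varphi(1)\le\ell+b$ and $\varphi(a'-1)\ge|G|-2b>\ell-2b$. Also $\varphi(c+1)\le\varphi(c)+2b$, since adding a column to $R_c$ adds at most $2b$ edges. So the least $c$ with $\varphi(c)\ge\ell-2b$ is as required.
\end{proof}

Let $N_c$ be the number of pairs $(X,Y)$ of path systems in $R_c$ and $R_c'$ with $\bigl||X|+|Y|-\ell\bigr|\le2b$. Take a short $F$, a long $G$, and $c$ as in Claim~\ref{clm:exchange}. The pair $(F,G)$ is determined by $c$, the pair $(G_c,F_c')$, the pair $(F_c,G_c')$, and the edges of $F$ and $G$ between $R_c$ and $R_c'$. There are at most $4^b$ choices for these edges. Since $x\le1$,
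$$
W^-(x)W^+(x)\le\sum_{c=1}^{a'-1}4^b\cdot N_c\,x^{\ell-2b}\cdot W_{c,b'}(x)\,W_{a'-c,b'}(x).
$$
By Lemma~\ref{lem:W}, the product of the last two factors is at most $e^{a'b'f(x)+O(a+b)}$. Comparing with \eqref{eq:both}, we find a value of $c$ for which
$$
N_c\ge\exp\bigl(a'b'(f(x)-\rho\log x)-O(a+b)\bigr)\ge\exp\bigl(\sigma(\rho)ab-O(a+b)\bigr).
$$

For each pair $(X,Y)$ counted by $N_c$, close $X$ and $Y$ to paths between the bottom corners of boxes of dimensions $(c+6)\times b$ and $(a'-c+6)\times b$. Placed side by side, these boxes form an $a\times b$ box. The two paths form a path system in it with at most $\ell+O(a+b)$ edges, and different pairs give different systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
For every $x\in[1/\mu,1]$, Proposition~\ref{prop:upper} gives
$$
\bigl|\{P\in\calP(n,k):\cut(P)\le T\}\bigr|\le x^{-T}\sum_{P\in\calP(n,k)}x^{\cut(P)}\le\exp\bigl(n^2f(x)-T\log x+O(n\sqrt k)\bigr).
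$$
The implied constant does not depend on $x$, so taking the infimum proves the upper bound.

For the lower bound, let $C_0$ be given by Lemma~\ref{lem:sparse}, and let $C_1$ be the corresponding constant in Proposition~\ref{prop:lower}. If $C\ge C_1$, then $\rho\defeq(T-C_1n\sqrt k)/n^2$ is nonnegative. Proposition~\ref{prop:lower} with $\theta=\sigma(\rho)$ gives at least $\exp(n^2\sigma(\rho)-C_1n\sqrt k)$ plans in $\calP(n;\bs)$ of cut score at most $T$. Finally, Proposition~\ref{prop:sigma}(1) shows that $n^2\sigma(\rho)\ge n^2\sigma(T/n^2)-C_1n\sqrt k\log\mu$.
\end{proof}

\subsection{Cut scores and spanning tree scores}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
In (1), the error term of Theorem~\ref{thm:compact} is $o(T)$, and $n^2\sigma(T/n^2)=(1+o(1))T\log\mu$ by Proposition~\ref{prop:sigma}(3). In (2), Theorems~\ref{thm:main} and~\ref{thm:compact} show that the proportion equals $\exp\bigl((\sigma(\rho)-\log\lambda+o(1))n^2\bigr)$. Now apply parts (1) and (2) of Proposition~\ref{prop:sigma}.
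\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Let $t_m$ be the number of spanning trees of the adjacency graph of the $m\times m$ board. We use the classical fact that $t_m^{1/m^2}\to\beta$~\cite{Wu}. We also use the following observation. Spanning trees of disjoint connected induced subgraphs of a connected graph extend to a spanning tree of the whole graph, and they can be recovered from that tree.

Applied to the districts, the observation gives $\tau(P)\le t_n$ for every plan $P$. Conversely, Theorem~\ref{thm:compact} provides a plan $P\in\calP(n;\bs)$ with $\cut(P)=O(n\sqrt k)=o(n^2)$. Fix $m$, and pack $\lfloor n/m\rfloor^2$ disjoint $m\times m$ blocks into the board. All but $o(n^2)$ of them lie within a single district. Applying the observation inside each district gives $\tau(P)\ge t_m^{\,n^2/m^2-o(n^2)}$. As $m$ is arbitrary, the maximum of $\tau$ is $(\beta+o(1))^{n^2}$.

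Since $\rho_*>0.49$, Corollary~\ref{cor:cut} shows that all but an $e^{-\Omega(n^2)}$ proportion of the plans have cut score greater than $0.49n^2$. In such a plan, at most $1.51n^2$ pairs of adjacent cells lie in a common district. A choice of spanning trees for all districts consists of $n^2-k$ of these pairs. Hence
$$
\tau(P)\le\binom{\lfloor1.51n^2\rfloor}{n^2-k}=\Bigl(\frac{1.51^{1.51}}{0.51^{0.51}}+o(1)\Bigr)^{n^2},
$$
and the constant on the right is less than $2.627$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Theorem~\ref{thm:main} determines the leading term of $\log p_n$, but we do not know the order of the next term. For two equal districts, the numerical work of Guttmann and Jensen~\cite{GJ-gerry} predicts a correction of order $n$, which matches our error term. For $n$ districts, our upper bound pays a factor $e^{O(\sqrt n)}$ for each branch vertex, and the true cost may be only polynomial.

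\begin{problem}
Determine the order of magnitude of $\log p_n-n^2\log\lambda$. Is it $O(n\log n)$?
\end{problem}

Two questions of Donnay and Kahle are not settled here. They asked whether $p_n$ is increasing, whereas Corollary~\ref{cor:pn} gives only that $p_{n'}>p_n$ when $n'\ge n+C\sqrt n$ for a suitable constant $C$. They also asked about other graphs, such as subgraphs of the triangular lattice.

Finally, Corollary~\ref{cor:cut} shows that a uniformly random plan has cut score at least $(\rho_*-o(1))n^2$ with high probability. We expect this bound to be tight.

\begin{conjecture}
Let $\bs=\bs(n)$ be admissible with $o(n^2)$ entries, and let $P$ be a uniformly random element of $\calP(n;\bs)$. Then $\cut(P)/n^2$ converges in probability to $\rho_*$.
\end{conjecture}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AH} H.~L. Abbott and D.~Hanson, \emph{A lattice path problem}, Ars Combin. \textbf{6} (1978), 163--178.

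\bibitem{BGJ} M.~Bousquet-M\'elou, A.~J. Guttmann, and I.~Jensen, \emph{Self-avoiding walks crossing a square}, J. Phys. A \textbf{38} (2005), 9159--9181.

\bibitem{DK} C.~Donnay and M.~Kahle, \emph{Asymptotics of redistricting the $n\times n$ grid}, arXiv:2311.13550.

\bibitem{DT} M.~Duchin and B.~E. Tenner, \emph{Discrete geometry for electoral geography}, Political Geography \textbf{109} (2024), 103040.

\bibitem{Edwards} K.~Edwards, \emph{Counting self-avoiding walks in a bounded region}, Ars Combin. \textbf{20B} (1985), 271--281.

\bibitem{FP} A.~Frieze and W.~Pegden, \emph{Subexponential mixing for partition chains on grid-like graphs}, arXiv:2206.00579.

\bibitem{GJ-domain} A.~J. Guttmann and I.~Jensen, \emph{Self-avoiding walks and polygons crossing a domain on the square and hexagonal lattices}, arXiv:2208.06744.

\bibitem{GJ-gerry} A.~J. Guttmann and I.~Jensen, \emph{The gerrymander sequence, or A348456}, arXiv:2211.14482.

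\bibitem{GJO} A.~J. Guttmann, I.~Jensen, and A.~L. Owczarek, \emph{Self-avoiding walks contained within a square}, arXiv:2207.09731.

\bibitem{Knuth} D.~E. Knuth, \emph{Mathematics and computer science: coping with finiteness}, Science \textbf{194} (1976), 1235--1242.

\bibitem{Madras} N.~Madras, \emph{Critical behaviour of self-avoiding walks that cross a square}, J. Phys. A \textbf{28} (1995), 1535--1547.

\bibitem{NDS} E.~Najt, D.~DeFord, and J.~Solomon, \emph{Complexity and geometry of sampling connected graph partitions}, arXiv:1908.08881.

\bibitem{PT} A.~P\"onitz and P.~Tittmann, \emph{Improved upper bounds for self-avoiding walks in $\mathbb Z^d$}, Electron. J. Combin. \textbf{7} (2000), R21.

\bibitem{Whittington} S.~G. Whittington, \emph{Self-avoiding walks and polygons confined to a square}, arXiv:2211.16287.

\bibitem{WG} S.~G. Whittington and A.~J. Guttmann, \emph{Self-avoiding walks which cross a square}, J. Phys. A \textbf{23} (1990), 5601--5609.

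\bibitem{Wu} F.~Y. Wu, \emph{Number of spanning trees on a lattice}, J. Phys. A \textbf{10} (1977), L113--L115.

\end{thebibliography}

\end{document}
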